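# Large isoperimetric regions in asymptotically flat 3-manifolds: a short proof by optimal transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chodosh, Eichmair, Shi and Yu showed that large isoperimetric regions in an asymptotically flat 3-manifold with non-negative scalar curvature and positive mass are bounded by the leaves of the canonical foliation. We give a short proof by adapting Gromov's proof of the Euclidean isoperimetric inequality. It uses no geometric flow, no positive mass theorem, no earlier existence result for isoperimetric regions, and no sign condition on the scalar curvature. We also show that the existence of the canonical foliation, which the theorem presupposes, is not automatic. Uniqueness holds if $\limsup |x|^3R<12m$, and the constant 12 is optimal even when $R\ge0$.

## 1. Introduction

Let $(M,g)$ be a smooth, connected, complete Riemannian 3-manifold with compact, possibly empty, boundary. We assume it is *asymptotically flat*. This means that the complement of a compact set is identified with $\{x\in\mathbb R^3:|x|>1/2\}$, that
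$$g_{ij}=\delta_{ij}+\sigma_{ij},\qquad \partial^k\sigma=O(|x|^{-\tau-k})\quad(0\le k\le3)$$
for some $\tau>1/2$, and that the scalar curvature $R$ is integrable. The mass is
$$m=\lim_{\rho\to\infty}\frac1{16\pi}\int_{S_\rho}(\partial_j\sigma_{ij}-\partial_i\sigma_{jj})\,\nu_i\,dA .$$
Here $B_\rho\subset\mathbb R^3$ is the centered ball and $S_\rho=\partial B_\rho$. We write $M_\rho$ for the compact part of $M$ enclosed by $S_\rho$.

Let $\mathcal R_V$ be the class of compact regions $\Omega\subset M$ of volume $V$ with $\partial M\subset\partial\Omega$. An *isoperimetric region* minimizes $\operatorname{area}(\partial\Omega)$ in $\mathcal R_V$. A set of volume $\frac{4\pi}3r^3$ has *volume radius* $r$. A surface is *$\varepsilon$-close to $S_r$* if it equals $\{r(1+u(\theta))\theta:\theta\in S_1\}$ with $\|u\|_{C^2}\le\varepsilon$. We write CMC for constant mean curvature, and stability refers to volume-preserving variations.

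### Known results

**Theorem A** (Chodosh–Eichmair–Shi–Yu [4, Theorem 1.1]). *Suppose $R\ge0$ and $m>0$. For every large $V$ there is a unique isoperimetric region of volume $V$. Its boundary consists of $\partial M$ and a leaf of the canonical foliation.*

The canonical foliation is taken in [4, Appendix A] from the work of Nerz [17]. It is characterized as follows.

> **(CF)** The end of $M$ is foliated by stable CMC spheres $\Sigma^H$ of mean curvature $H\in(0,H_0)$, and $\Sigma^H$ is $o(1)$-close to $S_{2/H}$ as $H\to0$. For some $\varepsilon>0$ and all small $H$, the leaf $\Sigma^H$ is the only stable sphere of constant mean curvature $H$ that is $\varepsilon$-close to $S_{2/H}$.

Property (CF) concerns only surfaces that are already nearly round and nearly centered. The difficulty in Theorem A is to show that isoperimetric regions have such boundaries.

For asymptotically Schwarzschild metrics this was done by Eichmair and Metzger [8], building on Bray [1]. I know of two proofs for general asymptotics.

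- The proof in [4] uses weak mean curvature flow and its regularity theory, a monotonicity formula of Huisken and Jauregui–Lee [14], and the solution of Schoen's conjecture on area-minimizing boundaries [3].
- The shorter proof of Yu [19] uses a fill-in construction, smoothing of corners and a conformal deformation. It also allows $R=O(|x|^{-5/2-\tau})$ in place of $R\ge0$.

Both proofs rely on the sharp isoperimetric inequality with mass term, and through it on the weak inverse mean curvature flow of Huisken and Ilmanen [13]. Both quote earlier results on the existence and blow-down of isoperimetric regions. Both end by applying (CF).

### What is new

The main contribution is the proof, in Sections 2–4, of the following statement. It assumes neither $R\geq0$, nor (CF), nor the conditions on minimal surfaces imposed in [4].

**Theorem 1.** *Suppose $m>0$, and let $\varepsilon>0$. For all large $r$, isoperimetric regions of volume $\frac{4\pi}3r^3$ exist. Each is bounded by $\partial M$ and one stable CMC sphere $\Sigma$ that is $\varepsilon$-close to $S_r$. Moreover, $\operatorname{area}(\Sigma)=4\pi r^2-4\pi mr+o(r)$.*

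**Proof of Theorem A.** The sphere $\Sigma$ has mean curvature $H=(2+o(1))/r$ and is $o(1)$-close to $S_{2/H}$. By (CF) it is a leaf. Distinct leaves are nested, so they enclose distinct volumes. ∎

The idea behind Theorem 1 is as follows. To first order, the area element of $g$ on a surface with normal $\nu$ is $|(I+h)\nu|$, for a symmetric matrix field $h$. Adding a small skew matrix to $h$ does not change this to first order. Nor does it change the pairing of $h$ with the derivative of the Brenier map, which is symmetric. We use this freedom to turn the divergence of $h$ into a Newtonian gravitational field. Gromov's argument then gives an isoperimetric inequality that detects both the mass and the position of the region.

**A correction to the hypotheses of Theorem A.** Nerz's main theorem gives (CF) when $m>0$ and $R=O(|x|^{-3-\delta})$ for some $\delta>0$. See [7] for the case $R=o(|x|^{-3})$. In [4] and [19], (CF) is quoted as also following from $R\ge0$ and $m>0$ alone. Part (b) below shows that this is incorrect, and that uniqueness itself can then fail. So Theorem A must be read as a statement about manifolds that have a canonical foliation. The proof above covers all of them.

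**Theorem 2.**

*(a) Suppose $m>0$ and $\limsup_{|x|\to\infty}|x|^3R<12m$. There is $\varepsilon>0$ such that, for large $r$, exactly one CMC sphere is $\varepsilon$-close to $S_r$ and encloses volume $\frac{4\pi}3r^3$. It bounds the unique isoperimetric region of that volume.*

*(b) For every $\tau\in(\frac12,1)$ and $c>12$, there is a metric on $\mathbb R^3$ that is asymptotically flat at rate $\tau$, has $R\ge0$, $m=1$ and $\limsup|x|^3R=c$, and contains no closed minimal surface, but whose isoperimetric regions are not unique for a sequence of volumes tending to infinity.*

Part (a) is proved without using (CF). It covers the decay assumptions of [17] and [7]. It also covers all metrics with $m>0$ and $\tau\ge1$, since $R\in L^1$ and $\partial R=O(|x|^{-4})$ force $R=o(|x|^{-3})$. Theorem 2 is proved in Sections 5 and 6, which are not needed for the proof of Theorem A given above.

### Tools

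Besides basic facts on sets of finite perimeter [15] and Schauder estimates, we use four standard results. None involves scalar curvature or mass. We write $|E|$ for Lebesgue measure. For $\Omega\subset M$, we write $P(\Omega)$ for the $g$-perimeter in the interior of $M$, so $\partial M$ is not counted.

**(T1) The Brenier map** ([2], [16]; see [18, Theorems 2.12 and 4.8]). Let $E\subset\mathbb R^3$ be bounded and measurable, with $|E|=|B_\rho|>0$. There is a convex 1-Lipschitz function $\phi$ on $\mathbb R^3$ whose gradient pushes normalized Lebesgue measure on $E$ to that on $B_1$. Among gradients of convex functions, this map is unique a.e. on $E$. The absolutely continuous part $D^2\phi$ of the Hessian satisfies $\det D^2\phi=\rho^{-3}$ a.e. on $E$.

**(T2) Qualitative stability of Euclidean balls** (see e.g. [11]). Suppose $|F_k|\to|B_1|$ and the Euclidean perimeter of $F_k$ is at most $4\pi+o(1)$. Then $|(F_k-\xi_k)\triangle B_1|\to0$ for some $\xi_k\in\mathbb R^3$.

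**(T3) De Giorgi–Almgren regularity** (see [15, Part III], and [5], [6] for variable coefficients). Let $W=\{1/4<|y|<4\}$, and let $g_k$ be smooth metrics converging to the Euclidean metric in $C^3(W)$. Suppose $F_k\to B_1\cap W$ in $L^1(W)$ and, for a fixed $\Lambda$,
$$P_{g_k}(F_k;W)\le P_{g_k}(F;W)+\Lambda\operatorname{vol}_{g_k}(F\triangle F_k)\quad\text{whenever }F\triangle F_k\Subset W.$$
Then for large $k$, up to a null set,
$$F_k\cap\{1/3<|y|<3\}=\{t\theta:\theta\in S_1,\ 1/3<t<1+u_k(\theta)\},$$
where $u_k\to0$ in $C^{1,\alpha}(S_1)$ for some $\alpha>0$.

**(T4) A non-sharp isoperimetric inequality.** Bounded sets $F\subset M$ satisfy $\operatorname{vol}(F)^{2/3}\le CP(F)$. Indeed, the Sobolev inequality $\|u\|_{3/2}\le C\|\nabla u\|_1$ holds for functions of bounded support on the exterior of a Euclidean ball, with no boundary condition. Hence it holds on $M\setminus M_1$. The Sobolev–Poincaré inequality on the connected compact manifold $M_2$ extends it to $M$.

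## 2. Area, volume and a matrix field

Decreasing $\tau$ if necessary, we assume $\frac12<\tau<1$. Norms, normals and integrals in the chart are Euclidean. Constants depend only on $(M,g)$ and the chart. Errors of size $O(\rho^{2-2\tau})$ are $o(\rho)$, so they are smaller than the mass term.

Let $h$ be a smooth symmetric matrix field on $\mathbb R^3$ that equals $\frac12((\operatorname{tr}\sigma)I-\sigma)$ for $|x|\ge1$. In that region, the area element of a surface with Euclidean unit normal $\nu$ and the volume element are
$$dA_g=\big(1+\nu\cdot h\nu+O(|x|^{-2\tau})\big)dA,\qquad dv_g=\big(1+\tfrac12\operatorname{tr}h+O(|x|^{-2\tau})\big)dx. \tag{1}$$

Put $Y_i=\partial_jh_{ij}$ and $\mu=-\operatorname{div}Y$. For $|x|\geq1$, the field $-2Y$ is the one in the definition of $m$, and
$$2\mu=\partial_i\partial_j\sigma_{ij}-\Delta\operatorname{tr}\sigma=R+O(|x|^{-2-2\tau}).$$
Therefore
$$\mu\in L^1(\mathbb R^3),\qquad\int_{\mathbb R^3}\mu=8\pi m. \tag{2}$$

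Error terms will be estimated by the elementary rearrangement bound
$$\int_E|x-z|^{-\beta}dx\le\int_{B_\rho}|x|^{-\beta}dx=\frac{4\pi\rho^{3-\beta}}{3-\beta}, \tag{3}$$
valid for $|E|=|B_\rho|$, $z\in\mathbb R^3$ and $0\le\beta<3$.

**Volume.** Let $\Omega\subset M$ be bounded, with large volume radius $r$. Regard $E=\Omega\setminus M_1$ as a subset of $\mathbb R^3$, and define $\rho$ by $|E|=|B_\rho|$. By (1) and (3),
$$\tfrac{4\pi}3r^3=\tfrac{4\pi}3\rho^3+\tfrac12\int_E\operatorname{tr}h+O(\rho^{3-2\tau}),\qquad\int_E\operatorname{tr}h=O(\rho^{3-\tau}).$$
Thus $r/\rho\to1$ as $r\to\infty$. Taking the power $2/3$ gives
$$4\pi r^2=4\pi\rho^2+\frac1\rho\int_E\operatorname{tr}h+O(\rho^{2-2\tau}). \tag{4}$$
The same computation applies to $\Omega=M_\rho$ with $E=B_\rho$.

**Coordinate balls.** Let $\psi(y)=\frac12(1-|y|^2)_+$. Let $B$ be the ball of radius $\rho$ and center $\rho\xi$. Two integrations by parts give
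$$\int_{\partial B}\nu\cdot h\nu-\frac1\rho\int_B\operatorname{tr}h=\int_B\Big(\frac x\rho-\xi\Big)\cdot Y=-\rho\int\psi\Big(\frac x\rho-\xi\Big)\mu(x)\,dx. \tag{5}$$
Take $\xi=0$. By (1), (2), (4) and dominated convergence,
$$P(M_\rho)=4\pi r^2-4\pi mr+o(r), \tag{6}$$
where $r$ is the volume radius of $M_\rho$. This is the expansion of Fan, Miao, Shi and Tam [9].

To obtain a matching lower bound for arbitrary sets, we correct $h$ by a skew matrix. The device resembles the flux correctors of homogenization theory. Let $K(x)=x/(4\pi|x|^3)$, so that $\operatorname{div}K=\delta_0$.

**Lemma 3.** *There is a locally Lipschitz matrix field $A$ on $\mathbb R^3$, vanishing on $B_2$, such that:*

*(i) $|A\nu|\,dA\le dA_g$ on every surface element in $\{|x|\ge1\}$ with unit normal $\nu$;*

*(ii) the symmetric part $A^s$ is positive semidefinite, and $3(\det A^s)^{1/3}=3+\operatorname{tr}h+O(|x|^{-2\tau})$;*

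*(iii) $\partial_jA_{ij}=-K_i*\mu+O(|x|^{-1-2\tau})$ a.e.*

*Proof.* Define
$$\omega_{ij}=K_i*Y_j-K_j*Y_i .$$
By scaling, $\int|x-z|^{-2}|z|^{-\beta}dz=C_\beta|x|^{1-\beta}$ for $1<\beta<3$. Since $Y=O(|x|^{-1-\tau})$ and $\partial Y=O(|x|^{-2-\tau})$, we get
$$\omega=O(|x|^{-\tau}),\qquad K*\mu=O(|x|^{-1-\tau}).$$
The field $\omega$ is $C^1$, with derivatives falling on $Y$, and
$$\partial_j\omega_{ij}=K_i*\operatorname{div}Y-K_j*\partial_jY_i=-K_i*\mu-Y_i .$$
So $A^0=I+h+\omega$ satisfies $\partial_jA^0_{ij}=-K_i*\mu$. Since $\omega$ is skew, for $|x|\geq 1$ we have
$$|A^0\nu|=1+\nu\cdot h\nu+O(|x|^{-2\tau}).$$
By (1), there is $C_0$ with $|A^0\nu|\,dA\le(1+C_0|x|^{-2\tau})\,dA_g$ for $|x|\ge1$.

Choose $L\ge2$ so that $L^{2\tau}\ge C_0$ and $I+h\ge\frac12I$ outside $B_L$. Set
$$A=\chi A^0,\qquad\chi=\big(1-(L/|x|)^{2\tau}\big)_+ .$$
Then (i) holds by the choice of $L$. Property (ii) follows from $A^s=\chi(I+h)$. Property (iii) follows from $|\nabla\chi|\le C|x|^{-1-2\tau}$ and $0\le1-\chi\le(L/|x|)^\tau$. ∎

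## 3. An isoperimetric inequality that detects the center

**Proposition 4.** *Let $\Omega_k\subset M$ be bounded sets with volume radii $r_k\to\infty$ and $P(\Omega_k)\le(4\pi+o(1))r_k^2$. Let $E_k=\Omega_k\setminus M_1$ and $|E_k|=|B_{\rho_k}|$. Then there are $\xi_k\in\mathbb R^3$ such that $F_k=\rho_k^{-1}E_k-\xi_k$ converges to $B_1$ in $L^1$, and*
$$P(\Omega_k)\ge4\pi r_k^2-4\pi m\,(1-|\xi_k|^2)_+\,r_k-o(r_k). \tag{7}$$

*Proof.* We drop the index $k$ where convenient. The Euclidean perimeter of $E\setminus B_{\sqrt\rho}$ is at most $(1+o(1))P(\Omega)+4\pi\rho$. So (T2), applied to $\rho^{-1}(E\setminus B_{\sqrt\rho})$, provides the points $\xi_k$.

*Step 1: Gromov's argument* ([12]; see [10] for the version with the Brenier map). Take $\phi$ from (T1), and let $\phi_t$ be its mollifications. They are smooth, convex and 1-Lipschitz. By Lemma 3(i) and the divergence theorem,
$$P(\Omega)\ge\int_{\partial^*E}\nabla\phi_t\cdot A\nu=\int_E\operatorname{tr}(A^sD^2\phi_t)+\int_E\partial_i\phi_t\,\partial_jA_{ij}.$$
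The skew part of $A$ drops out of the first term because $D^2\phi_t$ is symmetric.

As $t\to0$, we have $\nabla\phi_t\to\nabla\phi$ and $D^2\phi_t\to D^2\phi$ a.e. We apply Fatou's lemma to the first integrand on the right, which is non-negative, and dominated convergence to the second. By the arithmetic–geometric mean inequality and Lemma 3(ii), a.e. on $E$,
$$\operatorname{tr}(A^sD^2\phi)\ge3(\det A^s\det D^2\phi)^{1/3}=\frac1\rho\big(3+\operatorname{tr}h+O(|x|^{-2\tau})\big).$$
Integrating, and using (3), (4) and Lemma 3(iii), we obtain
$$P(\Omega)\ge4\pi r^2-\int_E\nabla\phi\cdot(K*\mu)-C\rho^{2-2\tau}. \tag{8}$$

*Step 2: the rescaled maps converge to the identity.* Let $T_k(y)=\nabla\phi(\rho_k(y+\xi_k))$. This is the gradient of a convex 1-Lipschitz function, and it pushes Lebesgue measure on $F_k$ to that on $B_1$.

Normalize these convex functions to vanish at $0$. Every subsequence has a further subsequence that converges locally uniformly. By convexity the gradients then converge a.e. Since $F_k\to B_1$, the limiting gradient preserves Lebesgue measure on $B_1$. By uniqueness in (T1), it is the identity there. Hence
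$$1_{F_k}T_k\to1_{B_1}\,y=-\nabla\psi\quad\text{in }L^1(\mathbb R^3).$$

The difference $Z_k=1_{F_k}T_k+\nabla\psi$ satisfies $|Z_k|\le2$. So for all $\delta>0$ and $w\in\mathbb R^3$,
$$\int|Z_k(y)|\,|K(y-w)|\,dy\le2\delta+\frac{\|Z_k\|_1}{4\pi\delta^2}.$$
Also $-\int\nabla\psi(y)\cdot K(y-w)\,dy=\psi(w)$, since $\operatorname{div}K=\delta_0$. Therefore
$$\int_{F_k}T_k(y)\cdot K(y-w)\,dy\to\psi(w)\quad\text{uniformly in }w\in\mathbb R^3. \tag{9}$$

*Step 3: the mass term.* Fubini's theorem applies by (2) and (3). With (9), it gives
$$\begin{aligned}\frac1\rho\int_E\nabla\phi\cdot(K*\mu)&=\int\mu(z)\int_{F_k}T_k(y)\cdot K\Big(y+\xi_k-\frac z\rho\Big)dy\,dz\\&=\int\mu(z)\,\psi\Big(\frac z\rho-\xi_k\Big)dz+o(1)\\&=8\pi m\,\psi(\xi_k)+o(1).\end{aligned}$$
The last line uses (2) and $|\psi(z/\rho-\xi_k)-\psi(\xi_k)|\le\min(1,|z|/\rho)$. Substituting into (8) proves (7). ∎

The argument makes no distinction between the cases $|\xi_k|<1$, $|\xi_k|\approx1$ and $|\xi_k|\to\infty$.

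## 4. Proof of Theorem 1

We obtain existence and shape together, by the standard device of penalizing the volume constraint. Let $V=\frac{4\pi}3r^3$ and $\ell\ge10r$. By compactness and lower semicontinuity in $BV$, the functional
$$J(\Omega)=P(\Omega)+\frac6r\,|\operatorname{vol}(\Omega)-V|$$
has a minimizer among measurable subsets of $M_\ell$.

Consider any sequence of such minimizers $\Omega$, with $r\to\infty$ and arbitrary $\ell\ge10r$.

*Step 1: centering.* Compare $\Omega$ with the region $M_\rho$ of volume $V$. By (6), this gives $|\operatorname{vol}(\Omega)-V|\le(\frac12+o(1))V$. So the volume radius $s$ of $\Omega$ eventually lies in $[\frac34r,\frac54r]$.

Now compare $\Omega$ with the region $M_\rho$ of the same volume as $\Omega$. This gives
$$P(\Omega)\le4\pi s^2-4\pi ms+o(s).$$
Since $m>0$, Proposition 4 forces $\xi_k\to0$. Thus
$$\operatorname{vol}(\Omega\triangle M_s)=o(s^3),\qquad P(\Omega)=4\pi s^2-4\pi ms+o(s). \tag{10}$$

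*Step 2: the boundary is a single sphere.* By minimality,
$$P(\Omega)\le P(\Omega')+\frac6r\operatorname{vol}(\Omega\triangle\Omega')\quad\text{for all }\Omega'\subset M_\ell. \tag{11}$$
So (T3) applies, with $\Lambda=8$, after scaling by $1/s$. In the annulus $\{s/3<|x|<3s\}$, the set $\Omega$ therefore agrees with the compact region $\Omega'\subset M$ enclosed by a graph
$$\Sigma=\{s(1+u(\theta))\theta:\theta\in S_1\},\qquad u\to0\text{ in }C^{1,\alpha}.$$

The set $F=\Omega\triangle\Omega'$ misses this annulus, so $P(\Omega)=P(\Omega')+P(F)$. By (T4) and (11),
$$\operatorname{vol}(F)^{2/3}\le CP(F)\le\frac{6C}r\operatorname{vol}(F).$$
But $\operatorname{vol}(F)=o(r^3)$ by (10). Hence $F$ is eventually a null set, and we may take $\Omega=\Omega'$. In particular, $\Omega$ contains a neighborhood of $\partial M$ and lies in $M_{2r}$.

*Step 3: the volume is $V$.* The surface $\Sigma$ minimizes area among nearby surfaces enclosing the same volume. So it has constant mean curvature $H$ in the weak sense, and $|H|\le6/r$ by (11). By Schauder theory, $u$ is smooth and uniformly bounded in $C^{2,\alpha}$. Hence $u\to0$ in $C^2$, and $\Sigma$ is a stable CMC sphere with
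$$0<H=\frac{2+o(1)}s<\frac3r .$$
If $\operatorname{vol}(\Omega)\ne V$, the first variation of $J$ would give $H=\pm6/r$. So $\operatorname{vol}(\Omega)=V$ and $s=r$.

*Conclusion.* The sequence was arbitrary. So for all large $r$ and all $\ell\ge10r$, every minimizer of $J$ in $M_\ell$ belongs to $\mathcal R_V$, lies in $M_{2r}$, and has the properties stated in Theorem 1. The minimum value is therefore independent of $\ell$, and is the minimum of $J$ over all bounded sets.

On $\mathcal R_V$ we have $J(\Omega)=\operatorname{area}(\partial\Omega)-\operatorname{area}(\partial M)$. Hence isoperimetric regions of volume $V$ exist, and each of them minimizes $J$ in some $M_\ell$. ∎

This completes the proofs of Theorem 1 and Theorem A.

## 5. Local uniqueness: proof of Theorem 2(a)

The argument is a two-point version of the Lyapunov–Schmidt computation of Eichmair and Koerber [7].

By Theorem 1, it suffices to consider a sequence $r\to\infty$ and CMC spheres $\Sigma_0,\Sigma_1$ that are $o(1)$-close to $S_r$ and enclose volume $\frac{4\pi}3r^3$. We must show that eventually $\Sigma_0=\Sigma_1$.

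Rescale by $1/r$ and put $\kappa=r^{-\tau}$, so that $\kappa^2=o(1/r)$. The rescaled metric $g_r$ is within $O(\kappa)$ of the Euclidean metric in $C^3(\{\frac12\le|y|\le2\})$. Let
$$\Sigma(\xi,u)=\{\xi+(1+u(\theta))\theta:\theta\in S_1\}.$$
Write the rescaled spheres as $\Sigma(\xi_i,u_i)$, where $\xi_i$ is the Euclidean barycenter of the enclosed domain of $\mathbb R^3$. Then $\xi_i\to0$ and $u_i\to0$ in $C^2$. Let $H_i$ be the rescaled mean curvatures, and set
$$\zeta=\xi_1-\xi_0,\qquad v=u_1-u_0,\qquad\eta=H_1-H_0 .$$

*Step 1: the center controls the shape.* The mean curvature, barycenter and volume conditions for $(\xi,u,H)=(\xi_i,u_i,H_i)$ read
$$(\Delta+2)u+(H-2)=N+Q,\qquad\int_{S_1}(1+u)^4\theta=0,\qquad\frac13\int_{S_1}(1+u)^3+q(\xi,u)=\frac{4\pi}3 .$$
The terms $N$, $Q$ and $q$ are as follows.

- $N(\theta,u,\nabla u,\nabla^2u)$ is the nonlinear part of the Euclidean mean curvature. It is smooth and vanishes to second order in $(u,\nabla u,\nabla^2u)$ at $0$.
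- $Q(\theta,\xi,u,\nabla u,\nabla^2u)$ is the difference between the Riemannian and Euclidean mean curvatures. It is $O(\kappa)$ in $C^1$.
- $q$ is the difference between the Riemannian and Euclidean enclosed volumes. By (1) and (3), $q=O(\kappa)$ and $|q(\xi_1,u_1)-q(\xi_0,u_0)|\le C\kappa(|\zeta|+\|v\|_{L^1})$.

Expansion in spherical harmonics shows that, for any $w\in W^{2,2}(S_1)$ and $a\in\mathbb R$,
$$\|w\|_{W^{2,2}}+|a|\le C\Big(\|(\Delta+2)w+a\|_{L^2}+\Big|\int w\Big|+\Big|\int w\,\theta\Big|\Big).$$
Apply this to $(u_i,H_i-2)$, and then to $(v,\eta)$ using the differences of the three equations. The nonlinear terms contribute $o(1)\|w\|_{W^{2,2}}$ and are absorbed. We obtain
$$\|u_i\|_{W^{2,2}}+|H_i-2|\le C\kappa,\qquad\|v\|_{W^{2,2}}+|\eta|\le C\kappa|\zeta|. \tag{12}$$

*Step 2: reduction to round spheres.* Let $\mathcal F(\xi,u,H)$ be the area of $\Sigma(\xi,u)$ minus $H$ times the enclosed volume, both in the rescaled metric. Let $\Phi=\nabla_\xi\mathcal F$. By the first variation formula, $\Phi(\xi_i,u_i,H_i)=0$.

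We can write
$$\Phi=\int_{S_1}p(\theta,\xi,u,\nabla u,H)\,d\theta\quad\text{with}\quad\|p\|_{C^2}=O(\kappa).$$
Indeed, the $\xi$-derivative of the area integrand contains a factor $\partial g_r$. The $\xi$-derivative of the volume is $\int_{\Sigma(\xi,u)}(\sqrt{\det g_r}-1)\,\nu\,dA$, because $\int\nu\,dA=0$.

Let $G(\xi)=\mathcal F(\xi,0,2)$. By (12),
$$|\Phi(\xi_1,u_1,H_1)-\Phi(\xi_1,u_0,H_0)|\le C\kappa^2|\zeta|,\qquad|D_\xi\Phi(\xi,u_0,H_0)-D^2G(\xi)|\le C\kappa^2 .$$
Subtracting the two equations $\Phi(\xi_i,u_i,H_i)=0$ therefore gives
$$0=\int_0^1D^2G(\xi_0+t\zeta)(\zeta,\zeta)\,dt+O(\kappa^2)|\zeta|^2. \tag{13}$$

*Step 3: $G$ is strictly convex.* By (1) and (5),
$$G(\xi)=\text{const}-\frac1r\int\psi\Big(\frac xr-\xi\Big)\mu(x)\,dx+\text{remainder}.$$
The remainder comes from the terms in (1) that are at least quadratic in $\sigma$. Its $\xi$-derivatives are integrals over the sphere $\Sigma(\xi,0)$, and its Hessian is $O(\kappa^2)$. Let $B$ be the ball of radius $r$ and center $r\xi$. Differentiating twice gives
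$$r\,D^2G(\xi)=\Big(\int_B\mu\Big)I-r\int_{\partial B}\mu\;\nu\otimes\nu\,dA+o(1).$$

Choose $c>0$ with $\limsup|x|^3R<c<12m$. For $\xi=o(1)$, we have $\int_B\mu\to8\pi m$, and $\mu\le(\frac c2+o(1))r^{-3}$ on $\partial B$. Since $\int_{\partial B}\nu\otimes\nu\,dA=\frac{4\pi}3r^2I$,
$$r\,D^2G(\xi)\ge\Big(\frac{2\pi}3(12m-c)-o(1)\Big)I .$$
As $r\kappa^2\to0$, (13) forces $\zeta=0$. Then $v=0$ by (12). ∎

## 6. Non-uniqueness: proof of Theorem 2(b)

We place thin shells of matter, of finite total mass, at the radii $s_k=4^k$. Let $\beta=(1+\tau)/2<1$. Fix $b\in C_c^\infty(-1,1)$ with $0\le b\le1=b(0)$. Define $f$ by $f(0)=0$ and
$$f'(s)=b_0(s)+\sum_{k\ge k_0}\frac c{4s_k}\,b\Big(\frac{s-s_k}{s_k^\beta}\Big).$$
Here $k_0$ is so large that the summands have disjoint supports in $(5,\infty)$ and total integral less than 1. This is possible because $\sum s_k^{\beta-1}<\infty$. The function $b_0\in C_c^\infty(4,5)$ is non-negative and chosen so that $f(\infty)=1$.

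On $\mathbb R^3$, with $s=|x|$, consider the smooth complete metric
$$g=\frac{ds^2}{1-2f(s)/s}+s^2g_{S_1},\qquad\text{that is,}\qquad\sigma_{ij}=\frac{2f}{s-2f}\,\frac{x_ix_j}{s^2}.$$

For $j=1,2,3$ we have $f^{(j)}=O(s^{-1-(j-1)\beta})=O(s^{1-\tau-j})$. So $\sigma$ has the required decay through order three. The scalar curvature $R=4f'/s^2$ is non-negative and integrable, and $\limsup s^3R=c$. The mass is $f(\infty)=1$. Every sphere $S_s$ has positive mean curvature, so the maximum principle excludes closed minimal surfaces.

On $S_s$, the second fundamental form and the normal Ricci curvature satisfy
$$|\mathrm{II}|^2=\frac2{s^2}-\frac{4f}{s^3},\qquad\operatorname{Ric}(\nu,\nu)=\frac{2f'}{s^2}-\frac{2f}{s^3}.$$
The first spherical harmonics have mean zero. On them, the Jacobi operator $-\Delta-|\mathrm{II}|^2-\operatorname{Ric}(\nu,\nu)$ has eigenvalue
$$\frac{6f-2sf'}{s^3}.$$
At $s=s_k$ this is at most $(6-c/2)s_k^{-3}<0$. So $S_{s_k}$ is unstable, and $B_{s_k}$ is not isoperimetric.

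For large $k$, isoperimetric regions of volume $\operatorname{vol}(B_{s_k})$ exist by Theorem 1. If there were only one, it would be invariant under rotations. Its outermost boundary sphere would then have radius at least $s_k$, and so area at least $4\pi s_k^2$. This would make $B_{s_k}$ isoperimetric, a contradiction. ∎

## References

1. H. Bray, *The Penrose inequality in general relativity and volume comparison theorems involving scalar curvature*, Ph.D. thesis, Stanford University, 1997.
2. Y. Brenier, Polar factorization and monotone rearrangement of vector-valued functions, *Comm. Pure Appl. Math.* 44 (1991), 375–417.
3. A. Carlotto, O. Chodosh, M. Eichmair, Effective versions of the positive mass theorem, *Invent. Math.* 206 (2016), 975–1016.
4. O. Chodosh, M. Eichmair, Y. Shi, H. Yu, Isoperimetry, scalar curvature, and mass in asymptotically flat Riemannian 3-manifolds, arXiv:1606.04626; *Comm. Pure Appl. Math.* 74 (2021). Statements are quoted from the arXiv version of June 2016.
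5. G. De Philippis, F. Maggi, Regularity of free boundaries in anisotropic capillarity problems and the validity of Young's law, *Arch. Ration. Mech. Anal.* 216 (2015), 473–568.
6. F. Duzaar, K. Steffen, Optimal interior and boundary regularity for almost minimizers to elliptic variational integrals, *J. Reine Angew. Math.* 546 (2002), 73–138.
7. M. Eichmair, T. Koerber, Foliations of asymptotically flat manifolds by stable constant mean curvature spheres, *J. Differential Geom.* 128 (2024), 1037–1083.
8. M. Eichmair, J. Metzger, Large isoperimetric surfaces in initial data sets, *J. Differential Geom.* 94 (2013), 159–186.
9. X.-Q. Fan, Y. Shi, L.-F. Tam, Large-sphere and small-sphere limits of the Brown–York mass, *Comm. Anal. Geom.* 17 (2009), 37–72.
10. A. Figalli, F. Maggi, A. Pratelli, A mass transportation approach to quantitative isoperimetric inequalities, *Invent. Math.* 182 (2010), 167–211.
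11. N. Fusco, F. Maggi, A. Pratelli, The sharp quantitative isoperimetric inequality, *Ann. of Math.* 168 (2008), 941–980.
12. M. Gromov, appendix to V. Milman and G. Schechtman, *Asymptotic Theory of Finite Dimensional Normed Spaces*, Lecture Notes in Math. 1200, Springer, 1986.
13. G. Huisken, T. Ilmanen, The inverse mean curvature flow and the Riemannian Penrose inequality, *J. Differential Geom.* 59 (2001), 353–437.
14. J. Jauregui, D. Lee, Lower semicontinuity of mass under $C^0$ convergence and Huisken's isoperimetric mass, *J. Reine Angew. Math.* 756 (2019), 227–257.
15. F. Maggi, *Sets of Finite Perimeter and Geometric Variational Problems*, Cambridge University Press, 2012.
16. R. McCann, A convexity principle for interacting gases, *Adv. Math.* 128 (1997), 153–179.
17. C. Nerz, Foliations by stable spheres with constant mean curvature for isolated systems without asymptotic symmetry, *Calc. Var. Partial Differential Equations* 54 (2015), 1911–1946.
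18. C. Villani, *Topics in Optimal Transportation*, American Mathematical Society, 2003.
19. H. Yu, Isoperimetry for asymptotically flat 3-manifolds with positive ADM mass, arXiv:2008.13307.
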